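\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\c{\mathfrak{c}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\F{\mathcal{F}}
\def\X{\mathcal{X}}
\def\Z{\mathbb{Z}}
\def\coker{\operatorname{Coker}}
\def\depth{\operatorname{depth}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{\mathsf{ext}}}
\def\fl{\operatorname{\mathsf{fl}}}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}
\def\Min{\operatorname{Min}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\soc{\operatorname{Soc}}
\def\supp{\operatorname{Supp}}
\def\tf{\operatorname{\mathsf{tf}}}
\def\Tor{\operatorname{Tor}}
\def\ge{\geqslant}
\def\le{\leqslant}
\begin{document}
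\title{When does a module build the residue field?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study subcategories of finitely generated modules over a commutative noetherian ring that are closed under direct summands and extensions. We first give a local condition which is necessary and sufficient for such a subcategory to be Serre. We then determine, for every local ring, which quotients by powers of the maximal ideal build all modules of finite length, and show that the quotient by the conductor does so for every analytically unramified singularity of dimension one. These results improve theorems of Iima, Matsui, Shimada and Takahashi. Finally, we prove that over an unramified regular local ring every nonzero module of finite length builds all the others, and that this can fail over a ramified one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

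Let $R$ be a commutative noetherian ring, with category of finitely generated modules $\mod R$. As in \cite{T}, we call a subcategory of $\mod R$ {\em extension-closed} if it is closed under both direct summands and extensions, and we write $\ext_R\mathcal S$ for the smallest one containing a given module or class of modules $\mathcal S$. The basic examples are the Serre subcategories, which Gabriel \cite{G} classified. Stanley and Wang \cite{SW} showed that an extension-closed subcategory is Serre once it is closed under cokernels. Iima, Matsui, Shimada and Takahashi \cite[Theorem 1.1]{IMST} showed that it is enough to be a tensor-ideal. Subsequent work treats closedness under images or kernels: Enomoto \cite{E} settled the question of \cite{IMST} on IKE-closed subcategories, and Kobayashi and Saito \cite{KS1,KS2} studied the KE-closed ones.

Our first result, which combines Theorem \ref{serre} and Corollary \ref{min}, replaces the tensor-ideal hypothesis with a local condition that is also necessary. We put $\X_\p=\{X_\p\mid X\in\X\}$, and let $\Min\X$ be the set of primes that are minimal in the support of some $X\in\X$.

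\begin{thm}\label{i1}
Let $\X$ be an extension-closed subcategory of $\mod R$.
\begin{enumerate}[\rm(1)]
\item $\X$ is Serre if and only if $\kappa(\p)\in\ext_{R_\p}\X_\p$ for all $\p\in\supp\X$.
\item Suppose that each $R_\p$ is an unramified regular local ring; for instance, $R$ is a regular algebra over a field or a smooth $\Z$-algebra. Then $\X$ is Serre if and only if $\Min\X$ is specialization-closed.
\end{enumerate}
\end{thm}

This leads us to ask which modules over a local ring $(R,\m,k)$ build $k$, and hence the category $\fl R$ of all modules of finite length. By \cite[Theorem 1.2]{IMST}, the module $R/\m^n$ does so if $R$ is Cohen--Macaulay of dimension one, $k$ is infinite and $\gr_\m R$ is Cohen--Macaulay. By \cite[Theorem 1.3(1)]{IMST}, so does the quotient by the conductor for two families of numerical semigroup rings. Corollaries \ref{power} and \ref{cond} give the following.

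\begin{thm}\label{i2}
Let $(R,\m,k)$ be a local ring which is not a field.
\begin{enumerate}[\rm(1)]
\item For $n>0$, one has $\ext_RR/\m^n=\fl R$ if and only if $\soc R\subseteq\m^n$. In particular, the equality holds for all $n>0$ if $\depth R>0$.
\item If $R$ is singular and reduced of dimension one, with finite normalization and conductor $\c$, then $\ext_RR/\c=\fl R$. This covers every singular numerical semigroup ring over every field.
\end{enumerate}
\end{thm}

The strongest conclusion one could hope for is that {\em every} nonzero module of finite length builds $k$. This forces $R$ to be regular (Proposition \ref{converse}). The next theorem, consisting of Theorems \ref{unram} and \ref{ram}, shows that regularity suffices in the unramified case but not in general.

\begin{thm}\label{i3}
\begin{enumerate}[\rm(1)]
\item Let $R$ be an unramified regular local ring. Then $\ext_RM=\fl R$ for every nonzero $R$-module $M$ of finite length.
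\item The regular local ring
$$R=\Z_2[\![x_1,y_1,\dots,x_{168},y_{168}]\!]/(2-x_1y_1-\cdots-x_{168}y_{168})$$
has a nonzero module $M$ of finite length such that $\m^{113}$ annihilates every module in $\ext_RM$. In particular, $k\notin\ext_RM$.
\end{enumerate}
\end{thm}

Thus the word ``unramified'' cannot be removed from Theorem \ref{i1}(2). Another consequence is that the rigidity theorem of Auslander \cite{A} and Lichtenbaum \cite{L} fails over this ring if one of the two modules is allowed to be infinitely generated, even when both are killed by a power of $\m$ (Corollary \ref{rigid}). We do not determine exactly which ramified regular local rings satisfy the conclusion of Theorem \ref{i3}(1).

The paper is arranged as follows. Section \ref{s2} proves Theorem \ref{i1}(1) by passing to infinitely generated modules. Section \ref{s3} applies the same method to obtain Theorem \ref{i2}. Section \ref{s4} deals with unramified regular rings, and Section \ref{s5} constructs the ramified example.

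\begin{conv}
Rings are commutative and noetherian. Modules are finitely generated unless we call them {\em arbitrary} or they are flat or injective. Subcategories are strictly full and contain $0$. A regular local ring $(R,\m)$ is {\em unramified} if it contains a field or its residue characteristic does not lie in $\m^2$. We use the following elementary facts freely.
\begin{enumerate}[(i)]
\item The modules in $\ext_RM$ are the direct summands of the modules having a finite filtration with all factors isomorphic to $M$; see \cite[Proposition 2.4]{T}.
\item A half exact additive functor that vanishes on $\mathcal S$ vanishes on $\ext_R\mathcal S$.
\item For $0\ne M\in\fl R$ with $R$ local, $\ext_RM$ is Serre if and only if it contains $k$, if and only if it equals $\fl R$.
\end{enumerate}
\end{conv}

\section{A local criterion for Serre subcategories}\label{s2}

In this section, we characterize the Serre subcategories among the extension-closed ones. We start with a version of the approximation arguments of Salce \cite{S} and of Eklof and Trlifaj \cite{ET}.

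\begin{lem}\label{approx}
Let $\X$ be an extension-closed subcategory of $\mod R$, and let $Y$ be a quotient of a module in $\X$. Then there is an exact sequence $0\to K\to C\to Y\to0$ of arbitrary modules such that $\Ext^1_R(\X,K)=0$ and every finite subset of $C$ lies in a submodule belonging to $\X$.
\end{lem}

\begin{proof}
Say that an arbitrary module is {\em locally in} $\X$ if it has the property required of $C$. This property passes to unions of chains. It also passes from $C'$ to $C''$ in an exact sequence $0\to C'\to C''\to\bigoplus_iX_i\to0$ with $X_i\in\X$. Indeed, a finite subset of $C''$ lies in the preimage of a finite subsum $X$. As $\Ext^1_R(X,-)$ commutes with directed colimits, this preimage is a directed union of extensions of $X$ by submodules of $C'$ belonging to $\X$.

Take an exact sequence $0\to K_0\to C_0\to Y\to0$ with $C_0\in\X$. Given $0\to K_n\to C_n\to Y\to0$, consider all pairs $(X,\xi)$, where $X$ runs through representatives of the isomorphism classes in $\X$ and $\xi\in\Ext^1_R(X,K_n)$. Let
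$$\textstyle0\to K_n\to K_{n+1}\to\bigoplus_{(X,\xi)}X\to0$$
be the extension whose restriction to the summand indexed by $(X,\xi)$ is $\xi$. Then $\Ext_R^1(X,K_n)\to\Ext_R^1(X,K_{n+1})$ is zero for all $X\in\X$. Pushing out, we get $0\to K_{n+1}\to C_{n+1}\to Y\to0$ with $C_{n+1}/C_n\cong K_{n+1}/K_n$. Hence each $C_n$ is locally in $\X$, and we may take $K=\bigcup K_n$ and $C=\bigcup C_n$.
\end{proof}

The main result of this section is the following.

\begin{thm}\label{serre}
The following are equivalent for an extension-closed subcategory $\X$ of $\mod R$.
\begin{enumerate}[\rm(1)]
\item $\X$ is Serre.
\item $\kappa(\p)\in\ext_{R_\p}\X_\p$ for all $\p\in\supp\X$.
\item Every arbitrary module $K$ with $\supp K\subseteq\supp\X$ and $\Ext^1_R(\X,K)=0$ is injective.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): If $X\in\X$ and $\p\in\supp X$, then $X/\p X\in\X$, and its localization at $\p$ is a nonzero $\kappa(\p)$-vector space.

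(2) $\Rightarrow$ (3): For $\p\in\supp\X$, the functor $\Ext^1_{R_\p}(-,K_\p)$ vanishes on $\X_\p$, and hence on $\kappa(\p)$. For any other prime we have $K_\p=0$. So all the first Bass numbers of $K$ vanish, and $K$ is injective.

(3) $\Rightarrow$ (1): Let $Y$ be a quotient of a module in $\X$. The module $K$ in Lemma \ref{approx} is injective by (3), so $C\to Y$ has a section. Its image lies in a submodule $C'\in\X$ of $C$. Then $Y$ is a direct summand of $C'$, whence $Y\in\X$. Thus $\X$ is closed under quotients.

Suppose that $\p\in\supp\X$ is maximal subject to $R/\p\notin\X$. There is a nonzero map $X\to R/\p$ with $X\in\X$, and its image $J/\p$ is in $\X$. A prime filtration shows that $R/J\in\X$, and so $R/\p\in\X$, a contradiction. Using prime filtrations again, we see that $\X$ consists of all the modules with support in $\supp\X$.
\end{proof}

The proof of (1) $\Rightarrow$ (2) applies to any tensor-ideal, so the theorem contains \cite[Theorem 1.1]{IMST}. For the next section we record a dual form of it.

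\begin{cor}\label{flat}
Let $(R,\m,k)$ be local and $0\ne M\in\fl R$. If $k\notin\ext_RM$, then there is a complex $F=(F_2\xrightarrow{d}F_1\xrightarrow{d}F_0)$ of flat modules such that:
\begin{enumerate}[\rm(a)]
\item $M\otimes F$ is exact at $M\otimes F_1$;
\item $d(F_i)\subseteq\m F_{i-1}$ for $i=1,2$, and $F_1\ne\m F_1$;
\item $X\otimes F_0$ is $\m$-adically separated for all $X\in\mod R$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{serre} provides an arbitrary $\m$-torsion module $K$ which is not injective and satisfies $\Ext_R^1(M,K)=0$. Let $E^\bullet$ be its minimal injective resolution. Each $E^i$ is $\m$-torsion, and $E^1\ne0$. Put $F_i=(E^i)^\vee$, where $(-)^\vee$ is the Matlis dual. Then $X\otimes F_i\cong\Hom_R(X,E^i)^\vee$ for $X\in\mod R$, and $F_i$ is flat. Taking $X=M$ gives (a), and taking $X=k$ gives (b). The dual of an $\m$-torsion module is separated, which gives (c).
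\end{proof}

\section{Powers of the maximal ideal and conductors}\label{s3}

In this section, $(R,\m,k)$ is a local ring. The submodules appearing in the theorem below are known to give rigid test modules for finitely generated modules, under suitable hypotheses; see \cite{CGTT,CT,DK}. The computations with the differential are adapted from those papers. Corollary \ref{flat} turns them into statements about extension closures.

\begin{thm}\label{quot}
Let $Y\subsetneq X$ be $R$-modules such that $X/Y$ has finite length. Suppose that one of the following holds.
\begin{enumerate}[\rm(1)]
\item $(\m Y:_X\m)=Y$.
\item $Y=\m Y'$ for some submodule $Y'$ of $X$, and $\soc X\subseteq Y$.
\end{enumerate}
Then $\ext_RX/Y=\fl R$.
\end{thm}

\begin{proof}
Put $M=X/Y$ and assume $k\notin\ext_RM$. Take $F$ as in Corollary \ref{flat}. By flatness we regard $Y\otimes F$ as a subcomplex of $X\otimes F$. Property (a) says that
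$$Z:=\{z\in X\otimes F_1\mid dz\in Y\otimes F_0\}=d(X\otimes F_2)+Y\otimes F_1.$$
Hence $dZ=d(Y\otimes F_1)\subseteq\m Y\otimes F_0$. It is enough to prove $Z=X\otimes F_1$. For then $M\otimes F_1=d(M\otimes F_2)\subseteq\m(M\otimes F_1)$, which forces $M\otimes F_1=0$ because a power of $\m$ kills $M$. This contradicts $k\otimes F_1\ne0$.

(1) If $z\in X\otimes F_1$ and $\m z\subseteq Z$, then $\m\,dz\subseteq\m Y\otimes F_0$. By flatness $dz\in(\m Y:_X\m)\otimes F_0=Y\otimes F_0$, that is, $z\in Z$. So $(X\otimes F_1)/Z$ has zero socle. Being killed by a power of $\m$, it is zero.

(2) By (b) we have $Y'\otimes F_1\subseteq Z$. Therefore $L=d(Y'\otimes F_1)$ satisfies $L\subseteq dZ=\m L$. By (c) we get $L=0$ and $dZ=0$. Put $W=d(X\otimes F_1)$. Then $W\cap(Y\otimes F_0)=dZ=0$, and a power of $\m$ kills $W$. On the other hand, $\soc(X\otimes F_0)=(\soc X)\otimes F_0\subseteq Y\otimes F_0$. Hence $W$ has zero socle, so $W=0$ and $Z=X\otimes F_1$.
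\end{proof}

\begin{cor}\label{power}
Suppose that $R$ is not a field, and let $n>0$. Then $\ext_RR/\m^n=\fl R$ if and only if $\soc R\subseteq\m^n$.
\end{cor}

\begin{proof}
Sufficiency is a case of Theorem \ref{quot}(2). Conversely, let $a\in\soc R\setminus\m^n$. Then $a\in\m$, as $R$ is not a field. Write $\m=(a_1,\dots,a_r)$. The modules $X$ for which the complex
$$X^{\oplus r}\xrightarrow{(a_1\ \cdots\ a_r)}X\xrightarrow{\ a\ }X$$
is exact form an extension-closed subcategory. It contains $R/\m^n$ but not $k$.
\end{proof}

Let $\tf R$ be the category of torsionfree modules, and $\tf_0R$ its subcategory of generically free ones. By \cite[Lemma 5.2(2)]{IMST}, if $R$ is Cohen--Macaulay of dimension one and $I$ is a generically free ideal with $k\in\ext_RR/I$, then $\ext_RI=\tf_0R$. Hence $\ext_R\m^n=\tf_0R$ for every such ring and every $n>0$. For conductors we obtain the following.

\begin{cor}\label{cond}
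Let $R$ be singular and reduced of dimension one, with finite normalization $S$ and conductor $\c$. Then $\ext_RR/\c=\fl R$ and $\ext_R\c=\tf R$.
\end{cor}

\begin{proof}
The ideal $\c$ is $\m$-primary and is also an ideal of $S$. As $S$ is a principal ideal ring, $\m S=aS$ for a nonzerodivisor $a$. If $r\in R$ and $r\m\subseteq\m\c$, then $ra\in\m\c S=a\c$, so $r\in\c$. Theorem \ref{quot}(1) gives the first equality. The second follows from the fact just quoted, since $\tf_0R=\tf R$ for a reduced ring.
\end{proof}

\section{Unramified regular rings}\label{s4}

In this section, we prove Theorems \ref{i3}(1) and \ref{i1}(2). The exact sequence in the next lemma is a variant of the one in \cite[Lemma 5.4]{IMST}, with endomorphisms in place of ring elements.

\begin{lem}\label{fg}
Let $f,g$ be commuting endomorphisms of an $R$-module $A$, with $g$ injective. Then $A/fA\in\ext_RA/fgA$.
\end{lem}

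\begin{proof}
The maps $a\mapsto(a,ga)$ and $(a,b)\mapsto b-ga$ define a complex
$$0\to A/fgA\to A/fA\oplus A/fg^2A\to A/fgA\to0.$$
The first map is injective because $g$ is, and the second is surjective. If $b-ga=fgc$, then $(a,b)$ is the image of $a+fc$. So the complex is exact.
\end{proof}

We combine the lemma with a reduction to the diagonal, one variable at a time. By Cohen's structure theorem, every unramified regular local ring satisfies the hypothesis below.

\begin{thm}\label{unram}
Let $R$ be a local ring whose completion is $V[\![x_1,\dots,x_n]\!]$, where $V$ is a field or a complete discrete valuation ring. Then $\ext_RM=\fl R$ for all $0\ne M\in\fl R$.
\end{thm}

\begin{proof}
Completion does not change $\fl R$, so let $R$ be complete. We prove $k\in\ext_RM$ by induction on $n$. The case of a field is clear. If $R=V$ has a uniformizer $\pi$, then $M$ has a summand $V/\pi^tV$ with $t>0$, and Lemma \ref{fg} applies with $f=\pi$ and $g=\pi^{t-1}$.

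Let $n>0$ and write $R=Q[\![x]\!]$ with $x=x_n$. The module $M$ has finite length over $Q$. Put $A=R\otimes_QM=M[\![x]\!]$, with $R$ acting on the first factor. Let $\phi$ be the $R$-linear endomorphism $r\otimes m\mapsto r\otimes xm$ of $A$, and choose $t>0$ with $\phi^t=0$.

The element $x$ acts injectively on $A$, and $x^t=(x-\phi)(x^{t-1}+\cdots+\phi^{t-1})$. Hence $x-\phi$ is injective, and its cokernel is generated over $Q$ by $1\otimes M$. It follows that the multiplication map $A\to M$ induces an isomorphism $A/(x-\phi)A\cong M$. Therefore $A/(x-\phi)^tA\in\ext_RM$.

Since $\phi^t=0$, we have $(x-\phi)^t=xg$ for a polynomial $g$ in $x$ and $\phi$, and $g$ is injective because $xg$ is. Lemma \ref{fg} yields $A/xA\in\ext_RM$. This is a nonzero module of finite length over $R/xR=Q$. By induction, $k\in\ext_QA/xA\subseteq\ext_RA/xA\subseteq\ext_RM$.
\end{proof}

\begin{cor}\label{min}
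Suppose that each $R_\p$ is an unramified regular local ring. An extension-closed subcategory $\X$ of $\mod R$ is Serre if and only if $\Min\X$ is specialization-closed.
\end{cor}

\begin{proof}
The set $\Min\X$ is specialization-closed precisely when it equals $\supp\X$. If $\X$ is Serre, this holds because $R/\p\in\X$ for $\p\in\supp\X$. Conversely, if it holds, then $\X_\p$ contains a nonzero module of finite length for each $\p\in\supp\X$. Now apply Theorems \ref{unram} and \ref{serre}.
\end{proof}

The next proposition shows that, among local rings containing a field, the conclusion of Theorem \ref{unram} characterizes the regular ones.

\begin{prop}\label{converse}
Let $R$ be a local ring with $\ext_RM=\fl R$ for all $0\ne M\in\fl R$. Then $R$ is regular.
\end{prop}

\begin{proof}
Let $J$ be generated by a system of parameters $\underline x=x_1,\dots,x_d$. By Hochster \cite{H} and Andr\'e \cite{An}, there is an arbitrary module $B\ne JB$ on which $\underline x$ is a regular sequence. The module $\Tor_1^R(R/J,B)$ is a quotient of the Koszul homology $H_1(\underline x;B)=0$. So $\Tor^R_1(-,B)$ vanishes on $\ext_RR/J=\fl R$. As $B\ne\m B$, the functor $-\otimes B$ is exact and faithful on $\fl R$.

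The composite of the surjections
$$(R/J)[X_1,\dots,X_d]_n\otimes B\to(J^n/J^{n+1})\otimes B\to J^nB/J^{n+1}B$$
is bijective for all $n$, since a regular sequence is quasi-regular. Hence so is $(R/J)[X_1,\dots,X_d]_n\to J^n/J^{n+1}$, and $\underline x$ is $R$-regular; see \cite[Theorems 16.2 and 16.3]{M}. Thus $R/J$ has finite projective dimension, and so does $k\in\ext_RR/J$.
\end{proof}

\section{A ramified regular local ring}\label{s5}

In this section, we prove Theorem \ref{i3}(2). We construct a graded module whose only self-extensions of negative degree are infinitesimal translations. A copy of the Fano plane inside the module will prevent these translations from occurring over the ramified ring.

The algebras $A_\alpha$ below, and the use of trivial negative tangents, come from Jelisiejew's frames \cite{J}. That the Fano plane forces characteristic $2$ is classical. Forcing $2$-torsion over a ring in which $2$ equals a polynomial of higher order is also the strategy of Ma's examples on local cohomology \cite{Ma}.

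Let $k=\mathbb F_2$ and $D=k^3$. We call the one-dimensional subspaces $F$ of $D$ {\em points} and the two-dimensional subspaces $H$ {\em lines}. Take a set $\Lambda$ of $56$ indices and a map $\alpha\mapsto F(\alpha)$ assigning eight indices to each of the seven points. For each $\alpha$ take six variables $x_{\alpha i},y_{\alpha i}$ $(i=1,2,3)$ of degree one, and let $P_\alpha$ be the polynomial ring in them over $k$. Let $S$ be the polynomial ring over $\Z$ in all $336$ variables, and $P=S/2S$. Set
$$q_\alpha=\sum_{i=1}^3x_{\alpha i}y_{\alpha i},\qquad q=\sum_{\alpha\in\Lambda}q_\alpha,\qquad R=\Z_2[\![x_{\alpha i},y_{\alpha i}]\!]/(2-q).$$
Then $R$ is a regular local ring of dimension $336$ whose maximal ideal $\m$ is generated by the variables. Define
\begin{gather*}
I_\alpha=(x_{\alpha1},x_{\alpha2},x_{\alpha3})^2+(y_{\alpha1},y_{\alpha2},y_{\alpha3})^2+(q_\alpha)\subseteq P_\alpha,\qquad\sigma_\alpha=x_{\alpha1}y_{\alpha2},\\
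A_\alpha=P_\alpha/I_\alpha,\qquad B_\alpha=A_\alpha/(\sigma_\alpha),\qquad A=\bigotimes_\alpha A_\alpha=P/I,\qquad B=\bigotimes_\alpha B_\alpha,
\end{gather*}
where tensor products are taken over $k$. Our module is
$$M=(D\otimes A)\big/\big(e\otimes\sigma_\alpha\mid\alpha\in\Lambda,\ e\in F(\alpha)\big).$$
It is graded, generated by $M_0=D$, and zero in degrees above $112$. Both $2$ and $q$ kill it, so it is an $R$-module. For a subspace $L$ of $D$, let $U_L$ be the image of $L\otimes A$ in $M$.

Choose a homogeneous basis of each $A_\alpha$ containing $\sigma_\alpha$. The products $b$ of these basis elements form a basis of $A$. Let $\Sigma(b)$ be the set of $\alpha$ for which the $\alpha$-th factor of $b$ is $\sigma_\alpha$, and put $\langle b\rangle=\sum_{\alpha\in\Sigma(b)}F(\alpha)$. Since $\sigma_\alpha A_\alpha=k\sigma_\alpha$, we have decompositions of vector spaces
$$M=\bigoplus_b(D/\langle b\rangle)\otimes b,\qquad M/U_L=\bigoplus_b\big(D/(L+\langle b\rangle)\big)\otimes b.$$
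We write $N(a)_i=N_{a+i}$, and morphisms of graded modules have degree zero unless stated otherwise. A {\em constant derivation} is a $k$-linear combination of partial derivatives.

We need four lemmas. The first two determine the extensions of negative degree.

\begin{lem}\label{frame}
Let $\alpha\in\Lambda$.
\begin{enumerate}[\rm(1)]
\item The socles of $A_\alpha$ and $B_\alpha$ are concentrated in degree $2$.
\item Let $e\in\{0,1\}$, and let $\psi:(I_\alpha)_2\to A_e$ be a $k$-linear map such that $\sum l_i\psi(f_i)=0$ whenever $\sum l_if_i=0$ with $l_i\in(P_\alpha)_1$. If $e=0$, then $\psi=0$. If $e=1$, then $\psi$ is the restriction of a constant derivation of $P_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit $\alpha$ from the variables. The space $(A_\alpha)_2$ consists of the bilinear forms in $x$ and $y$ modulo $q_\alpha$, and $(A_\alpha)_3=0$.

(1) The forms $q_\alpha$ and $q_\alpha+\sigma_\alpha$ have rank three, and $\sigma_\alpha$ involves neither $x_3$ nor $y_3$. So no nonzero linear form is killed by both $x_3$ and $y_3$ in $B_\alpha$ or in $A_\alpha$.

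(2) We have the equalities
\begin{equation}\label{syz}
x_h\psi(x_ix_j)=x_j\psi(x_ix_h),\qquad x_h\psi(q_\alpha)=\textstyle\sum_iy_i\psi(x_hx_i),
\end{equation}
and those with $x$ and $y$ interchanged. If $e=0$, they give $\psi=0$ at once.

Let $e=1$. Applying the case $e=0$ to the coefficient of each variable outside $P_\alpha$, we see that $\psi$ takes values in $(A_\alpha)_1$. For $h\ne j$, the difference of the two sides of the first equality in \eqref{syz} is represented by a bilinear form of rank at most two, which must therefore be zero. Hence $\psi(x_ix_j)$ involves only $x_1,x_2,x_3$. After subtracting a constant derivation, we may assume $\psi(q_\alpha)=0$. The second equality then gives $\psi(x_hx_i)=c_hx_i$ for some $c_h\in k$. Thus $c_hx_i=c_ix_h$ for all $h,i$, and all $c_h$ vanish. In the same way $\psi(y_hy_i)=0$.
\end{proof}

\begin{lem}\label{tnt}
Let $0\to M(-t)\to E\to M\to0$ be a nonsplit exact sequence of graded $P$-modules with $t\ge1$. Then $t=1$, and multiplication by $q$ on $E$ is the composite
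$$E\twoheadrightarrow M\xrightarrow{\ \ell\ }M(1)\hookrightarrow E(2)$$
for a nonzero linear form $\ell\in P$.
\end{lem}

\begin{proof}
The map $A\to\End_P(M)$ is injective in degrees at most $2$, since $D/\langle b\rangle\ne0$ for $\deg b\le2$. We claim that it is bijective in degrees at most $1$. An endomorphism $\theta$ of degree $j\le1$ is given on $M_0$ by $\theta(d)=\sum_{\deg b=j}\theta_b(d)\otimes b$ with $\theta_b\in\End_k(D)$. Given such a $b$ and a point $F$, choose $\alpha$ with $F(\alpha)=F$ whose variables do not occur in $b$. For $e\in F$, the $\sigma_\alpha b$-component of the equation $\sigma_\alpha\theta(e)=0$ says that $\theta_b(e)\in F$. So $\theta_b$ preserves all points and is a scalar. The claim follows.

Each $f\in I$ kills both ends of the sequence, so it acts on $E$ through an endomorphism $\psi(f)$ of $M$. The map $\psi:I\to\End_P(M)$ is $P$-linear of degree $-t$, and depends additively on the extension class. By the claim and Lemma \ref{frame}(2), we have $\psi=0$ if $t\ge2$, while for $t=1$ there is a constant derivation $\partial$ of $P$ with $\psi(f)=\partial f$ for all $f\in I$.

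Suppose $\psi=0$, that is, $IE=0$. The equality $E_0=D$ then gives a map $D\otimes A\to E$. For $e\in F(\alpha)$, the image of $e\otimes\sigma_\alpha$ lies in $M(-t)_2=M_{2-t}$ and is killed by the variables of $P_\alpha$. The surjection $M\to D\otimes B$ is bijective in degrees at most $1$, so this image is zero by Lemma \ref{frame}(1). Thus the map factors through $M$ and splits the sequence, contrary to assumption.

Hence $t=1$ and $\partial\ne0$. The partial derivatives of $q$ are the distinct variables, so $\ell=\psi(q)=\partial q$ is nonzero.
\end{proof}

The next lemma is the reason for taking eight indices over each point.

\begin{lem}\label{van}
Let each of $L\subseteq L'$ be a point or a line. Then $\Hom_S(U_L,M/U_{L'})$ and $\Ext^1_S(U_L,M/U_{L'})$ vanish in all degrees at most $3$.
\end{lem}

\begin{proof}
For modules $U,W$ killed by $2$ there is an exact sequence
$$0\to\Ext^1_P(U,W)\to\Ext^1_S(U,W)\to\Hom_P(U,W),$$
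so we may work over $P$. The product of $b$ and a variable is a combination of basis elements $b'$ with $\Sigma(b')\supseteq\Sigma(b)$. Filtering by the cardinality of $\Sigma(b)$, we see that $U_L$ has a filtration with factors of the form
$$\textstyle T_\Sigma=\bigotimes_{\alpha\in\Sigma}k(-2)\otimes\bigotimes_{\alpha\notin\Sigma}B_\alpha,\qquad\text{where }L\not\subseteq\sum_{\alpha\in\Sigma}F(\alpha).$$
Fix such a factor, and choose a point $F\subseteq L$ with $F\ne F(\alpha)$ for all $\alpha\in\Sigma$. Then $T_\Sigma$ has the tensor factor $B_\alpha$ for the eight indices $\alpha$ over $F$.

Since $F\subseteq L'$, the relations $e\otimes\sigma_\alpha$ for these eight indices are redundant in $M/U_{L'}$. Filtering as before in the remaining indices, we see that $M/U_{L'}$ has a filtration whose factors $T'$ are tensor products of $A_\alpha$ for $\alpha$ over $F$, and of $B_\alpha$ or $k(-2)$ for the other $\alpha$.

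Let $N\in\{B_\alpha,k(-2)\}$ and $N'\in\{A_\alpha,B_\alpha,k(-2)\}$. By Lemma \ref{frame}(1), $\Hom_{P_\alpha}(N,N')$ lives in degrees $\ge0$. As $N$ has relations of degree at most $3$, the module $\Ext^1_{P_\alpha}(N,N')$ lives in degrees $\ge-3$. Moreover, $\Hom_{P_\alpha}(B_\alpha,A_\alpha)=(0:_{A_\alpha}\sigma_\alpha)$ lives in degrees $\ge1$. By the K\"unneth formula, $\Hom_P(T_\Sigma,T')$ lives in degrees $\ge8$, and $\Ext^1_P(T_\Sigma,T')$ in degrees $\ge7-3=4$.
\end{proof}

Let $\F$ be the category of graded $S$-modules having a finite filtration with factors among $M(a)$, $-1\le a\le2$. These modules need not be killed by $2$. We call an additive functor on $\F$ {\em exact} if it preserves short exact sequences with all three terms in $\F$.

\begin{lem}\label{fano}
There is an exact functor $Q$ from $\F$ to graded $S$-modules such that $Q(M)=D\otimes B$ and $2\,Q(Y)=0$ for all $Y\in\F$. It commutes with shifts and with multiplication by homogeneous elements of $S$, as long as the modules involved lie in $\F$.
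\end{lem}

\begin{proof}
{\em Step 1.} Let $L$ be a point or a line. We claim that each $Y\in\F$ has a submodule $U_L(Y)$ filtered by modules $U_L(a)$, such that $W_L(Y)=Y/U_L(Y)$ is filtered by modules $(M/U_L)(a)$, with $-1\le a\le2$ in both cases.

Let $0\to Y'\to Y\to Y''\to0$ be exact and suppose that the claim holds for $Y'$ and $Y''$. The preimage of $U_L(Y'')$ in $Y/U_L(Y')$ is an extension of $U_L(Y'')$ by $W_L(Y')$. It splits by Lemma \ref{van}, since any two shifts differ by at most $3$. Let $U_L(Y)$ be the preimage in $Y$ of a complement to $W_L(Y')$. This proves the claim by induction.

The vanishing of $\Hom$ in Lemma \ref{van} shows that $U_L(Y)$ is unique and functorial, and that $U_F(Y)\subseteq U_H(Y)$ when $F\subseteq H$. The construction above then shows that $W_L$ is exact. By uniqueness, $W_L$ is compatible with shifts and multiplications, and so are all the functors derived from it below.

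We shall repeatedly use the following consequence of the long exact homology sequence.
\begin{itemize}
\item[$(*)$] If a complex $G'\to G\to G''$ of such exact functors is exact at $G$ when evaluated on $M$, then it is so on all of $\F$, and $\coker(G\to G'')$ is an exact functor.
\end{itemize}

{\em Step 2.} Define
$$\textstyle C_F=\coker\big(W_F\to\bigoplus_{H\supseteq F}W_H\big),\qquad Q=\coker\big(\bigoplus_HW_H\to\bigoplus_FC_F\big),$$
where the second map consists of the canonical maps $W_H\to C_F$ for $F\subseteq H$. On $M$, all maps respect the decomposition indexed by $b$.

The $b$-component of $W_H(M)$ is $k$ if $\langle b\rangle\subseteq H$, and zero otherwise. The $b$-component of $W_F(M)\to\bigoplus_{H\supseteq F}W_H(M)$ is an isomorphism unless $\langle b\rangle\subseteq F$. In that case it is the embedding $D/F\to k^3$ onto the vectors with coordinate sum zero. By $(*)$, the functor $C_F$ is exact. We also see that $C_F(M)=A/(\sigma_\alpha\mid F(\alpha)\ne F)$, and that the maps $W_H(M)\to C_F(M)$ are the natural surjections of cyclic modules.

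Next consider the complex $Y\to\bigoplus_HW_H(Y)\to\bigoplus_FC_F(Y)$. For $Y=M$, its $b$-component is
$$D\to k^7\to k^7,\qquad D/\langle b\rangle\to k^3\to k,\qquad D/\langle b\rangle\to k\to0,\qquad\text{or}\quad0,$$
according as $\dim\langle b\rangle=0,1,2$ or $3$. In the first complex, $D\to k^7$ is injective and $k^7\to k^7$ is the incidence matrix. Its cokernel is generated by the seven points, subject to the three points of each line having sum zero. Hence the cokernel is $D$, and the complex is exact in the middle. The other complexes are exact in the middle and surjective on the right. By $(*)$, the functor $Q$ is exact. Furthermore, $Q(M)=D\otimes B$, and the image of $C_F(M)$ in it is $F\otimes B$.

{\em Step 3.} Let $Q_F\subseteq Q$ be the image of $C_F$, and put $Q_H=\sum_{F\subseteq H}Q_F$. The complex $W_H\to\bigoplus_{F\subseteq H}C_F\to Q$ is exact on $M$. Indeed, its components with nonzero middle term are the exact sequences $k\to k^3\to D$ and $k\to k\to0$. So $Q/Q_H$ is an exact functor, with value $(D/H)\otimes B$ on $M$.

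Now let $F_1,F_2,F_3$ be points spanning $D$, let $H\ne H'$ be lines, and let $H_1,H_2,H_3$ be lines with no common point. The complexes
\begin{gather*}
\textstyle\bigoplus_iC_{F_i}\to Q\to0,\qquad C_{H\cap H'}\to Q\to Q/Q_H\oplus Q/Q_{H'},\\
\textstyle0\to Q\to\bigoplus_iQ/Q_{H_i}
\end{gather*}
are exact on $M$, hence on $\F$. Therefore
$$Q=Q_{F_1}+Q_{F_2}+Q_{F_3},\qquad Q_H\cap Q_{H'}=Q_{H\cap H'},\qquad Q_{H_1}\cap Q_{H_2}\cap Q_{H_3}=0.$$
The last equality implies $Q_F\cap Q_H=0$ whenever $F\not\subseteq H$.

{\em Step 4.} Let $F$ be a point and $u\in Q_F(Y)$. Choose a basis $e_1,e_2,e_3$ of $D$ with $F=k(e_1+e_2+e_3)$, and put $F_i=ke_i$ and $F_{ij}=k(e_i+e_j)$. Write $u=u_1+u_2+u_3$ with $u_i\in Q_{F_i}(Y)$. Then
$$u_2+u_3=u-u_1\in Q_{F_2+F_3}(Y)\cap Q_{F+F_1}(Y)=Q_{F_{23}}(Y),$$
and likewise $u_i+u_j\in Q_{F_{ij}}(Y)$ for all $i\ne j$. The points $F_{12},F_{13},F_{23}$ lie on a line $H$ not containing $F_3$. Hence
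$$2u_3=(u_1+u_3)+(u_2+u_3)-(u_1+u_2)\in Q_H(Y)\cap Q_{F_3}(Y)=0.$$
By symmetry $2u=0$. As the $Q_F(Y)$ generate $Q(Y)$, the proof is complete.
\end{proof}

We are now ready for the main result of this section.

\begin{thm}\label{ram}
Every module in $\ext_RM$ is annihilated by $\m^{113}$. In particular, $\ext_RM$ is not Serre and does not contain $k$.
\end{thm}

\begin{proof}
In this proof, a {\em filtration} of an $R$-module $X$ is a descending chain $(X^i)_{i\in\Z}$ of submodules with $\m X^i\subseteq X^{i+1}$, $X^i=X$ for $i\ll0$ and $X^i=0$ for $i\gg0$. Then $\gr X$ is a graded $P$-module. Call $X$ {\em good} if it has a filtration for which $\gr X$ is an iterated extension of unshifted copies of $M$. A good module is killed by $\m^{113}$. So it suffices to show that if $0\to X\to E\to M\to0$ is an exact sequence of $R$-modules and $X$ is good, then $E$ is good.

Fix a filtration of $X$ as in the definition, and put $G=\gr X$. A {\em $t$-filtration} of $E$ is a filtration such that $E^i\cap X=X^{i-t}$ and $E^i$ maps onto $M_{\ge i}$ for all $i$. It gives an exact sequence
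\begin{equation}\label{gr}
0\to G(-t)\to\gr E\to M\to0.
\end{equation}
If $\m^tE=0$, then $E^i=\m^iE+X^{i-t}$ is a $t$-filtration, where $\m^i=R$ for $i\le0$. If \eqref{gr} has a section $s$, then the preimages of the subspaces $s(M_i)$ under $E^i\to E^i/E^{i+1}$ form a $(t-1)$-filtration. A $0$-filtration shows that $E$ is good. It thus remains to prove that \eqref{gr} splits whenever $t\ge1$. For $t\ge2$ this follows from Lemma \ref{tnt}.

Let $t=1$. Consider the graded $S$-module $\widetilde E=\bigoplus_iE^i/E^{i+3}$. Its submodules $\bigoplus_iE^{i+a}/E^{i+3}$, for $0\le a\le3$, have successive quotients $\gr E$, $(\gr E)(1)$ and $(\gr E)(2)$. All of these lie in $\F$, and so does $\widetilde E$. Since $2=q$ in $R$, multiplication by $2$ on $\widetilde E$ is the composite
$$\widetilde E\twoheadrightarrow\gr E\xrightarrow{\ q\ }(\gr E)(2)\hookrightarrow\widetilde E.$$
By exactness, $Q$ takes the first map to a surjection and the last to an injection. As $2\,Q(\widetilde E)=0$, we obtain $q\,Q(\gr E)=0$.

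Assume that \eqref{gr} does not split. Take a chain $G=G^0\supset G^1\supset\cdots\supset G^n=0$ with factors $M$. Let $j$ be minimal such that the induced extension of $M$ by $(G/G^{j+1})(-1)$ does not split. The induced extension by $(G/G^j)(-1)$ has a section. The preimage $E'$ of this section in $\gr E/G^{j+1}(-1)$ is a nonsplit extension of $M$ by $M(-1)$, and the quotient by $E'$ is $(G/G^j)(-1)\in\F$. Hence $Q(E')$ is a subquotient of $Q(\gr E)$, and is killed by $q$.

Applying $Q$ to the factorization in Lemma \ref{tnt}, we find a nonzero linear form which kills $Q(M)=D\otimes B$. This is impossible, since $B_1=P_1$. So \eqref{gr} splits, and the first assertion is proved. The second follows because $R/\m^{114}\notin\ext_RM$.
\end{proof}

The theorem of Auslander and Lichtenbaum \cite{A,L} says that, for finitely generated modules over a regular local ring, the vanishing of $\Tor_1$ implies that of all higher $\Tor$ modules. Our example shows that finite generation matters here.

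\begin{cor}\label{rigid}
There is an arbitrary $R$-module $N$ with $\m^{113}N=0$ such that $\Tor_1^R(M,N)=0$ and $\Tor^R_{336}(M,N)\ne0$.
\end{cor}

\begin{proof}
Apply Lemma \ref{approx} to $\X=\ext_RM$ and $Y=k$. We get a module $K$ with $\Ext_R^1(M,K)=0$. By Theorem \ref{ram}, it is nonzero and killed by $\m^{113}$. In particular $K\ne\m K$. As $M$ has projective dimension $336$, we have $\Ext^{336}_R(M,K)\cong\Ext_R^{336}(M,R)\otimes_RK\ne0$. Let $N$ be the Matlis dual of $K$.
\end{proof}

No such pair exists over an unramified regular local ring. There, by Theorem \ref{unram}, the vanishing of $\Tor_1(M,N)$ for a nonzero $M$ of finite length gives that of $\Tor_1(-,N)$ on all modules of finite length. If a power of $\m$ kills $N$, this forces $N$ to be flat by the local flatness criterion.

\end{document}
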